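\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Minimal dihedral group determinants]{Minimal group determinants for dihedral groups: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boerkoel and Pinner solved the Lind-Lehmer problem for the dihedral groups of order below $3.79\times 10^{47}$. We give a short proof of their theorem, whose only tool beyond linear algebra is the fundamental theorem on symmetric polynomials. A separate argument settles the first case they left open and extends the range to $3.07\times 10^{99}$.
\end{abstract}

\maketitle

\section{Introduction}

Attach an integer $x_g$ to each element $g$ of a finite group $G$. The number
$$ \mathscr{D}_G=\det\left(x_{gh^{-1}}\right)_{g,h\in G} $$
is called an {\it integer group determinant} of $G$. The Lind-Lehmer problem for $G$, named after \cite{Lehmer,Lind}, asks for
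$$ \lambda(G)=\min\{|\mathscr{D}_G| \; : \; x_g\in\mathbb Z,\; |\mathscr{D}_G|\geq 2\}. $$
For the cyclic groups $\mathbb Z_n$, restrictions on the determinants go back to Laquer \cite{Laquer} and Newman \cite{Newman1}, and many of the minima were found by Kaiblinger \cite{Kaiblinger1} and by Pigno and Pinner \cite{Pigno}. For the dihedral group $D_{2n}$ of order $2n$, Boerkoel and Pinner \cite{BP} found the minimum whenever $n$ is not divisible by
$$ N=2^2\cdot 3^2\prod_{5\leq p\leq 113}p. $$
Throughout, $p$ denotes a prime.

The hard part of their proof is to show that a prime dividing both $2n$ and the determinant divides the determinant to a high power. They factor the determinant into a doubly indexed family of cyclotomic norms and compare these using $p$-adic absolute values. They then argue by cases, according to which norm the prime divides, with further cases when $4\mid n$. Paudel and Pinner \cite{dicyclic} later gave a tidier form of this argument for dicyclic groups, but quote \cite{BP} for the dihedral powers of $2$. We know of no other proof.

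Here we dispense with that factorisation. We hold the coefficients fixed and let $n$ vary. The determinants for $n=m,2m,3m,\ldots$ are then all expressed through one integer polynomial $h$, the first four being
\begin{equation}\label{four}
h(2),\qquad h(2)h(-2),\qquad h(2)h(-1)^2,\qquad h(2)h(-2)h(0)^2,
\end{equation}
and the divisibility can be read off. We never need to know which root of unity is responsible for a prime factor. No representations, cyclotomic resultants, Galois theory or $p$-adic valuations enter.

The examples that attain the minima are those of \cite{BP}, as are the plan of matching them with a divisibility lemma and the congruence \eqref{mod8} below. Our reduction to $h$ is a symmetric version of Kaiblinger's result \cite[Lemma 3.6]{Kaiblinger2} that a determinant of $\mathbb Z_{dm}$ is a determinant of $\mathbb Z_d$. Related products, taken over primitive roots of unity, appear in the $2$-adic cases of \cite{BP,dicyclic}. Yamaguchi and Yamaguchi \cite{YY} extended Kaiblinger's result to abelian subgroups of any finite group, though it fails for general subgroups \cite{PPS}. Passing to an abelian subgroup would not be enough for us, since it loses the squares in \eqref{four}.

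\section{Dihedral Determinants as Lind Mahler Measures}

We begin with the product formula of \cite[\S 3]{BP}, obtained here by the usual argument for commuting blocks. Write
$$ D_{2n}=\langle r,s \; : \; r^n=s^2=1,\; rs=sr^{-1}\rangle. $$
Attach $a_i$ to $r^i$ and $b_i$ to $sr^i$, with subscripts read mod $n$, and put $f(x)=\sum_{i=0}^{n-1} a_ix^i$ and $g(x)=\sum_{i=0}^{n-1} b_ix^i$. If $T$ is the $n\times n$ cyclic shift matrix, then the group matrix is
$$ \begin{pmatrix} (a_{i-j}) & (b_{j-i})\\ (b_{i-j}) & (a_{j-i})\end{pmatrix}
=\begin{pmatrix} f(T) & g(T^{-1})\\ g(T) & f(T^{-1})\end{pmatrix}. $$
Diagonalising $T$ splits this into $2\times 2$ blocks, one for each $n$th root of unity. Its determinant is therefore
\begin{equation}\label{Delta}
\Delta_n:=\prod_{z^n=1}Q(z),\qquad Q(x):=f(x)f(x^{-1})-g(x)g(x^{-1}).
\end{equation}
Thus $\frac1n\log|\Delta_n|$ is the Lind Mahler measure of $Q$ on $\mathbb Z_n$.

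Reducing $f$ and $g$ mod $x^n-1$ does not change $\Delta_n$. So the integer determinants of $D_{2n}$ are exactly the numbers \eqref{Delta} with $f,g\in\mathbb Z[x]$ of any degree, and each pair $f,g$ gives a whole sequence of integers $\Delta_1,\Delta_2,\ldots$. Such sequences were studied by Pierce \cite{Pierce} and Lehmer \cite{Lehmer}, and the square factors caused by the symmetry $Q(x)=Q(x^{-1})$ are classical in that setting.

\section{The Minimal Values}

The theorem of Boerkoel and Pinner \cite[Theorem 4.1]{BP} is the following, with one column for each of their cases.

\begin{theorem}\label{main}
Suppose that $N\nmid n$. Then $\lambda(D_{2n})$ is the upper entry in the first column of
$$ \begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
3&4&5&7&11&13&16&17&19&23&27&29&31&\cdots&113\\
\hline
3&2&5&7&11&13&4&17&19&23&9&29&31&\cdots&113\\
\hline
\end{array} $$
whose lower entry does not divide $n$. From $29$ to $113$ both rows run through the primes.
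\end{theorem}

Such a column exists because $N$ is the least common multiple of the lower row. For example, $\lambda(D_{2n})=16$ when $n=2\cdot3\cdot5\cdot7\cdot11\cdot13\,m$ with $m$ odd.

The proof uses three lemmas. The first supplies the values.

\begin{lemma}\label{achieve}
Every odd prime $p\nmid n$ occurs as $|\Delta_n|$ for some $f,g\in\mathbb Z[x]$. So does $4$ if $n$ is odd, $16$ if $2\parallel n$, and $27$ if $3\parallel n$.
\end{lemma}

The second is the reduction behind \eqref{four}.

\begin{lemma}\label{reduce}
Given $f,g\in\mathbb Z[x]$ and $m\geq 1$, there is an $h\in\mathbb Z[t]$ such that
$$ \Delta_{dm}=\prod_{j=0}^{d-1}h\left(2\cos\frac{2\pi j}{d}\right)\quad\text{ for all } d\geq 1. $$
\end{lemma}

From it we deduce the third, which excludes the smaller values.

\begin{lemma}\label{div}
Let $f,g\in\mathbb Z[x]$ and $n\geq 1$.

{\rm (a)} If $p$ is odd, $p^{\alpha}\mid n$ and $p\mid\Delta_n$, then $p^{2\alpha+1}\mid\Delta_n$.

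{\rm (b)} An even $\Delta_n$ is divisible by $4$. It is divisible by $16$ if $2\mid n$, and by $128$ if $4\mid n$.
\end{lemma}

\section{The Dihedral Groups with $N\mid n$}

Nothing in this section is needed for Theorem \ref{main}. The divisibility lemma of \cite[\S 4]{BP} says slightly more about the prime $2$ than Lemma \ref{div} does. A few further lines recover the rest of it:

\begin{lemma}\label{sharp}
Suppose that $2^{\alpha}\parallel n$ and that $\Delta_n$ is even. If $\alpha=1$ we cannot have $2^5\parallel\Delta_n$. If $\alpha\geq 2$ then $2^{2\alpha+4}\mid\Delta_n$.
\end{lemma}

It was left open in \cite{BP} whether $\lambda(D_{2N})$ is $125$ or $127$. Lemma \ref{reduce} lets us decide this by looking at the $65$th roots of unity alone.

\begin{theorem}\label{beyond}
If $65\mid n$, then neither $125$ nor $-125$ is an integer determinant of $D_{2n}$.

If $N\mid n$ and the least prime $p\nmid n$ is at most $241$, then $\lambda(D_{2n})=p$. In particular $\lambda(D_{2N})=127$.
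\end{theorem}

The two theorems together cover all dihedral groups of order below
$$ 2^3\cdot3^2\prod_{5\leq p\leq 241}p>3.07\times10^{99}. $$
The obstruction to $125$ comes from the units of $\mathbb Q(\sqrt{65})$. For earlier exclusions of prime powers in the cyclic case see Newman \cite{Newman2} and Paudel and Pinner \cite{fifteen}; the latter also take norms to a quadratic subfield.

\section{Proofs}

We use the fundamental theorem on symmetric polynomials in the following form. A symmetric polynomial over $\mathbb Z$ in the roots of a monic $A\in\mathbb Z[t]$ of given degree is a polynomial over $\mathbb Z$ in the coefficients of $A$. Its value is therefore an integer, whose residue mod $p$ depends only on $A$ mod $p$. We also use the fact that each $x^j+x^{-j}$, $j\geq 1$, is a monic integer polynomial of degree $j$ in $x+x^{-1}$.

\begin{proof}[Proof of Lemma \ref{achieve}]
If $\gcd(\ell,n)=1$, then $z\mapsto z^{\ell}$ permutes the $n$th roots of unity other than $1$, so
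$$ \prod_{z^n=1}(1+z+\cdots+z^{\ell-1})=\ell\prod_{z^n=1,\,z\neq1}\frac{z^{\ell}-1}{z-1}=\ell. $$
Hence $f=1+x$, $g=0$ gives $\Delta_n=4$ for odd $n$. For $p=2k+1$ take $f=1+\cdots+x^k$ and $g=1+\cdots+x^{k-1}$. Then
$$ Q(x)=\sum_{|j|\leq k}\big((k+1-|j|)-(k-|j|)\big)x^j=x^{-k}(1+x+\cdots+x^{p-1}), $$
so $|\Delta_n|=p$ if $p\nmid n$. Finally, replacing $f(x),g(x),n$ by $f(x^d),g(x^d),dn$ raises the product \eqref{Delta} to the $d$th power. This gives $4^2$ when $2\parallel n$ and $3^3$ when $3\parallel n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduce}]
Let $P(x)=\prod_{\zeta^m=1}Q(\zeta x)$. Its coefficients are integers, since on writing $\zeta^{-1}=\zeta^{m-1}$ they become symmetric polynomials over $\mathbb Z$ in the roots of $t^m-1$. Also $P$ is unchanged by $x\mapsto e^{2\pi i/m}x$ and, as $Q(x)=Q(x^{-1})$, by $x\mapsto x^{-1}$. So $P$ is an integer combination of $1$ and the $x^{mj}+x^{-mj}$, that is,
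$$ P(x)=h(x^m+x^{-m})\quad\text{ for some } h\in\mathbb Z[t]. $$
The $dm$th roots of unity are the numbers $\zeta e^{2\pi ij/(dm)}$ with $\zeta^m=1$ and $0\leq j<d$. Thus $\Delta_{dm}=\prod_{j=0}^{d-1}P(e^{2\pi ij/(dm)})$, which is the formula claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{div}]
Let $m\geq 1$ be arbitrary and take $h$ from Lemma \ref{reduce}, so that $h(2)=\Delta_m$.

(a) Write $p=2k+1$. The numbers $\theta_j=2\cos(2\pi j/p)$, $1\leq j\leq k$, are the roots of the monic $\Psi\in\mathbb Z[t]$ defined by $\Psi(x+x^{-1})=x^{-k}+\cdots+x^k$. Now
$$ \Psi(x+x^{-1})=x^{-k}\,\frac{x^p-1}{x-1}\equiv x^{-k}(x-1)^{2k}=(x+x^{-1}-2)^k \pmod p, $$
so $\Psi(t)\equiv(t-2)^k$ mod $p$. Hence $E=h(\theta_1)\cdots h(\theta_k)$ is an integer congruent to $h(2)^k$ mod $p$. Pairing $j$ with $p-j$ in Lemma \ref{reduce}, we obtain
\begin{equation}\label{step}
\Delta_{pm}=\Delta_mE^2,\qquad E\equiv\Delta_m^{k} \pmod p.
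\end{equation}
If $p$ divides $\Delta_{pm}$, it therefore divides both $\Delta_m$ and $E$. Part (a) follows by induction on $\alpha$, the case $\alpha=0$ being trivial.

(b) For odd $n$, repeated use of \eqref{step} shows that $\Delta_n$ is a square times $\Delta_1=f(1)^2-g(1)^2$, and so is a difference of two squares. For $n=2m$ we have
$$ \Delta_{2m}=h(2)h(-2),\qquad h(2)\equiv h(-2)\pmod 4. $$
In neither case can $\Delta_n$ be $2$ mod $4$, which is the first claim.

If $\Delta_{2m}$ is even, then so is $h(2)=\Delta_m$. By the first claim $4$ divides $h(2)$, hence also $h(-2)$, and $16\mid\Delta_{2m}$.

If $\Delta_{4m}=h(2)h(-2)h(0)^2$ is even, then $h(2)$, $h(-2)$ and $h(0)$ are all even, since they have the same parity. As before we can write $h(2)=4a$, $h(-2)=4b$, $h(0)=2c$. Every integer polynomial satisfies
\begin{equation}\label{mod8}
h(2)+h(-2)\equiv 2h(0)\pmod 8,
\end{equation}
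so $a+b\equiv c$ mod $2$. Thus $abc$ is even, and $128$ divides $\Delta_{4m}=64abc^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be the entry that the theorem selects. It is attained by Lemma \ref{achieve}, since $v=16$ forces $2\parallel n$ and $v=27$ forces $3\parallel n$. As $v\leq113$, it remains to show that $2\leq|\Delta_n|\leq113$ implies $|\Delta_n|\geq v$. Apply Lemma \ref{div} to a prime $p\mid\Delta_n$.

If $p$ is odd and $p\nmid n$, then $|\Delta_n|\geq p\geq v$. If $p$ is odd and $p\mid n$, then $p=3$ and $9\nmid n$, because $5^3$ and $3^5$ exceed $113$, and so $|\Delta_n|\geq27\geq v$. If $p=2$, then $4\nmid n$ because $128>113$. In that case $|\Delta_n|\geq4\geq v$ for odd $n$, and $|\Delta_n|\geq16\geq v$ for even $n$.
\end{proof}

This completes the proof of the Boerkoel-Pinner theorem. We turn to the two supplementary results.

\begin{proof}[Proof of Lemma \ref{sharp}]
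We treat $\Delta_2=Q(1)Q(-1)$ as in \cite{BP}. If it is even, then the four numbers $f(\pm1),g(\pm1)$ have the same parity. If they are odd then $8\mid Q(\pm1)$, and if they are even then each $Q(\pm1)/4$ is a difference of two squares. So the exponent of $2$ in $\Delta_2$ is never $1$, $3$ or $5$. For odd $m$, \eqref{step} shows that $\Delta_{2m}$ is a square times $\Delta_2$, which gives the case $\alpha=1$.

For $\alpha=2$ write $n=4m$, with $a,b,c$ as in the proof of Lemma \ref{div}. The case $\alpha=1$ applied to $\Delta_{2m}=16ab$ gives $ab\not\equiv2$ mod $4$. Since $abc$ is even, we get $4\mid abc^2$ and $2^8\mid\Delta_n$. Larger $\alpha$ follow by induction from $\Delta_{4m}=\Delta_{2m}h(0)^2$, in which $\Delta_{2m}$ and $h(0)$ are both even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
Suppose that $n=65m$ and $|\Delta_n|=125$. Take $h$ from Lemma \ref{reduce} and put $H(x)=h(x+x^{-1})$. Then
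$$ \Delta_n=h(2)\,(E_5E_{13}E_{65})^2, $$
where $E_d$ is the product of $H(z)$ over the primitive $d$th roots of unity, one from each pair $z^{\pm1}$. The $E_d$ are algebraic integers fixed by every automorphism, so they lie in $\mathbb Z$. As $125$ is an odd power of $5$ we have $5\mid h(2)$, and then $5\mid E_5$ by \eqref{step}. Hence $|E_5|=5$ and $|E_{13}|=|E_{65}|=1$.

Let $\omega=e^{2\pi i/5}$ and $\xi=e^{2\pi i/13}$. Identify $(j,k)\in\mathbb Z_5^*\times\mathbb Z_{13}^*$ with the automorphism $\omega\mapsto\omega^j$, $\xi\mapsto\xi^k$ of $\mathbb Q(\omega,\xi)$. By the Gauss sums for $\sqrt5$ and $\sqrt{13}$, the field $\mathbb Q(\sqrt{65})$ is the fixed field of
$$ S=\left\{(j,k)\; :\; \left(\frac j5\right)=\left(\frac k{13}\right)\right\}, $$
a subgroup containing $(-1,-1)$. So
$$ \eta=\prod_{(j,k)\in S/\{\pm1\}}H(\omega^j\xi^k) $$
is an algebraic integer of $\mathbb Q(\sqrt{65})$. It divides $E_{65}$, so it is a unit. The fundamental unit of this field is $8+\sqrt{65}$, with inverse $-8+\sqrt{65}$, and $8^2\equiv-1$ mod $65$. Therefore
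\begin{equation}\label{unit}
\eta=A+B\sqrt{65},\qquad A,B\in\mathbb Z,\qquad A\equiv\pm1\text{ or }\pm8\pmod{65}.
\end{equation}

We may choose the twelve representatives of $S/\{\pm1\}$ with $j\in\{1,2\}$, each value occurring six times. We may instead choose them with $1\leq k\leq6$, each value occurring twice. Thus in $\mathbb Z[\omega,\xi]$
$$ \eta\equiv E_5^6=5^6\pmod{1-\xi},\qquad \eta\equiv E_{13}^2=1\pmod{1-\omega}. $$
A prime ideal containing $1-\xi$ lies over $13$ and contains $\sqrt{65}$, so $A\equiv5^6\equiv-1$ mod $13$. In the same way $A\equiv1$ mod $5$. Hence $A\equiv-14$ mod $65$, contradicting \eqref{unit}.

Now let $N\mid n$, and let $p\leq241$ be the least prime not dividing $n$. Lemma \ref{achieve} attains $p$. If $2\leq|\Delta_n|<p$, then every prime factor of $\Delta_n$ divides $n$. By Lemmas \ref{div} and \ref{sharp}, $\Delta_n$ is then a multiple of $2^8$, of $3^5$, or of the cube of a prime greater than $3$. Below $241$ this leaves only $|\Delta_n|=125$, which is excluded because $65\mid N$.
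\end{proof}

\end{document}
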